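# Universality of Traveling Waves in Nonlocal Models of Traffic Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlocal follow-the-leaders model of Ridder and Shen together with its continuum counterpart. The initial density is any function bounded away from vacuum, and the flux need not be concave. As the car length and the look-ahead distance tend to zero, at any relative rate, the speeds of individual cars converge at every continuity point of the entropy solution. At every shock point the cars arrange themselves into traveling waves, also when the shock is sonic or degenerate. This determines the basin of attraction of a traveling wave exactly: a solution approaches the wave, up to a shift, if and only if its initial density has the correct mean values at $\pm\infty$. Under a mild further condition on the flux, every solution is locally close to a uniform flow or a traveling wave outside a set of times of density zero. The proofs cover a general class of monotone car-following rules, as well as viscous scalar conservation laws.

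## 1 Introduction

Let the density $\rho(t,x)$ of cars on a road obey the nonlocal conservation law
$$\rho_t+\Big[\rho\; v\Big(\int_0^h\rho(t,x+s)\,w_h(s)\,ds\Big)\Big]_x=0,\qquad w_h(s)=\frac1h\,w\Big(\frac sh\Big).\tag{1.1}$$
Here $h>0$ is the look-ahead distance. Our hypotheses are as follows.

**(A1)** *The weight $w\ge0$ is bounded and nonincreasing on $[0,\infty)$, vanishes for $s>1$, has integral $1$, and is strictly decreasing on some interval $[0,s_0]$.*

**(A2)** *The velocity $v\in C^1([0,1])$ satisfies $v'<0$, and the flux $f(\rho)=\rho v(\rho)$ is not affine on any interval.*

Initial densities take values in $[\rho_{\min},1]$, where $\rho_{\min}\in(0,1)$ is arbitrary. No regularity is required.

**Particle model.** For cars of length $\ell$ at positions $z_i(t)$, Ridder and Shen [RS] introduced the follow-the-leaders (FtLs) model
$$\dot z_i=v\Big(\sum_{j\ge i}\rho_j\int_{z_j}^{z_{j+1}}w_h(x-z_i)\,dx\Big),\qquad \rho_j=\frac{\ell}{z_{j+1}-z_j}.\tag{1.2}$$
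For every $h\le\ell$ this is the classical model $\dot z_i=v(\rho_i)$. We therefore assume $0\le\ell\le h$, and let $\ell=0$ stand for (1.1).

**Lagrangian variables.** Let $X(t,m)$ be the position of the car with mass label $m$. Thus $z_i(t)=X(t,i\ell)$, and $X_t$ is the speed of a car. The labels of actual cars form the set $\Lambda_\ell=\ell\mathbb Z$, with $\Lambda_0=\mathbb R$. The spacing $y=1/\rho$ lies in $J=[1,1/\rho_{\min}]$.

Entropy solutions of the local law $\rho_t+f(\rho)_x=0$ correspond to viscosity solutions of
$$\bar X_t=g(\bar X_m),\qquad g(y)=v(1/y);\tag{1.3}$$
see [Wa, KR]. The *uniform flows* $P_y(t,m)=ym+g(y)t$ solve all three models.

**Definition 1.1.** A *front* from $y_L$ to $y_R\ne y_L$ is a solution $X=\varphi(m+ct)+\sigma t$ such that $\varphi'$ is monotone, $\varphi'(-\infty)=y_L$ and $\varphi'(+\infty)=y_R$. Here $L(y)=cy+\sigma$ is the chord of $g$ through $y_L$ and $y_R$. The *speed profile* of the front is $U=c\varphi'+\sigma$.

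The density of a front depends only on $x-\sigma t$. For $\sigma=0$ one obtains the profiles $P$ and $Q$ of [RS].

**Definition 1.2.** The *wedge* with states $y_L\ne y_R$ equals $P_{y_L}$ for $m+ct\le0$ and $P_{y_R}$ for $m+ct\ge0$. A point $z_0=(t_0,m_0)$ is a *shock point* of $\bar X$ if $r^{-1}[\bar X(z_0+r\,\cdot)-\bar X(z_0)]$ tends to a wedge as $r\to0$.

Oleinik's condition requires $(y_L-y_R)(g-L)\ge0$ between the two states. A shock is *elementary* if this inequality is strict on the open interval between them. In general, let $Z$ be the set of points of the closed interval where $g=L$. The intervals of the complement of $Z$, oriented like $(y_L,y_R)$, are elementary shocks, called the *components* of the shock.

Ridder and Shen constructed the profiles and studied their stability when $v''\le0$, for data lying between two translates of a profile. They left the micro-macro limit for general solutions open, and their simulations suggested a larger basin of attraction. We prove the following.

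- **Micro-macro limit (Theorem 4.1).** As $\ell,h\to0$, the speeds of individual cars converge wherever $\bar X$ is differentiable. At a shock point, each component is resolved by exactly one front. The initial densities need only converge weakly.
- **Basin of attraction (Theorems 5.1 and 5.2).** If the initial density has mean values at $\pm\infty$, the solution decomposes into the waves of the Riemann problem. For a single front this condition is also necessary. It allows large perturbations that do not decay, such as periodic or random ones.
- **Arbitrary data (Theorem 5.4).** If $v\in C^3$ and $f''\neq0$ a.e., then outside a set of times of density zero only uniform flows and fronts are seen locally.

Particle limits were proved for the classical model in [DR], for a fixed number of interacting cars in [FIM, HR], and for related models at fixed $h$ in [GR, CFGG]. The limit $h\to0$ in (1.1) is treated in [BS, CCMS, CDH], and by Keimer and Pflug [KP] through the Hamilton–Jacobi equation. These results concern convergence of positions, or of densities in a weak or integral sense. They do not describe the inside of a shock. Shock layers for other approximations were constructed in [GX, EY] for piecewise smooth limits.

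The long-time theory goes back to Il'in and Oleinik [IO]. Viscous shocks are stable under integrable perturbations [FS] and, for convex fluxes, under periodic ones [XYY]. The decomposition into fronts and rarefactions for nonconvex fluxes is known as Gelfand's problem. It was studied in [We, HP, He] for data with limits at infinity; the lattice equation of [HP] is the one satisfied by the speeds in (1.2) when $h\le\ell$. For bounded data and convex viscous laws, Gallay and Scheel [GS] showed that the $\omega$-limit set contains a constant or a shock. To our knowledge, the results above are new in this generality even for the classical follow-the-leader model and for vanishing viscosity.

The proof has two parts. First, the strong maximum principle reduces the description of local limits to finding the uniform flows among them. This is a sliding argument in the spirit of [Mo, BH]. Second, we exclude unwanted uniform flows by following peaks and valleys backward in time until they conflict with the macroscopic solution. This part is inspired by zero-number and steepness arguments [An, DGM]. We do not have a zero-number principle here, but sufficiently deep oscillations do keep their order.

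Section 2 introduces the class of models and proves the basic lemmas. Section 3 classifies local limits. Sections 4 and 5 treat the micro-macro limit and the long-time behavior. Section 6 discusses densities and the hypotheses, and Section 7 treats vanishing viscosity.

## 2 Monotone car-following models

Let $J$ be a compact interval of length $|J|>0$, and let $n>0$. A function is *admissible* if all its difference quotients lie in $J$. Let $\mathcal A$ be the set of admissible functions $\varphi$ on $[0,n]$ with $\varphi(0)=0$.

A *rule* with label set $\Lambda=\Lambda_\ell$ is a map $V:\mathcal A\to\mathbb R$ with the following properties.

- **(V1)** $V(\varphi)-V(\psi)\le K\max_{\Lambda\cap[0,n]}(\varphi-\psi)$ for a constant $K$.
- **(V2)** There is $d\in\Lambda\cap(0,n]$ such that, if $\varphi\le\psi$ on $\Lambda\cap[0,n]$ and $V(\varphi)=V(\psi)$, then $\varphi=\psi$ on $\Lambda\cap[0,d]$.
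- **(V3)** The function $g(y)=V(a\mapsto ya)$ is $C^1$ and is not affine on any interval.

By (V1) and (V2), $g$ is strictly increasing. We study
$$X_t=V[X],\qquad V[X](t,m)=V\big(X(t,m+\cdot)-X(t,m)\big).\tag{2.1}$$
We always solve (2.1) for all $m\in\mathbb R$. If $\ell>0$, it consists of independent particle systems, one on each coset of $\ell\mathbb Z$.

The *reflection* $X\mapsto-X$ replaces $V$ by the rule $\varphi\mapsto-V(-\varphi)$ on $-J$. It exchanges concave and convex wedges.

**The traffic models are rules.** After scaling to $h=1$, the models (1.1) and (1.2) are (2.1) with $n=2$ and
$$V_\ell(\varphi)=v\Big(\int_0^1w(I_\ell\varphi(a))\,da\Big),\qquad 0\le\ell\le1 .$$
Here $I_\ell$ is affine interpolation on $\ell\mathbb Z$, and $I_0$ is the identity. With the measure $\mu=-dw$ on $(0,1]$,
$$\int_0^1w(\varphi(a))\,da=\int\varphi^{-1}\,d\mu .$$
Since slopes are at least $1$, the inequality $\varphi\le\psi+\delta$ implies $\varphi^{-1}\ge\psi^{-1}-\delta$. This gives (V1) with $K=w(0)\|v'\|_\infty$.

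The support of $\mu$ contains $[0,s_0]$. Hence, in the situation of (V2), $I_\ell\varphi=I_\ell\psi$ on $[0,s_0\rho_{\min}]$. This gives (V2), with $d=\ell$ if $\ell>0$. Property (V3) follows from $f(\rho)=\rho g(1/\rho)$. Finally, $V_\ell$ depends continuously on $\ell$, uniformly on $\mathcal A$, and $|V_\ell-V_0|\le C\ell$.

### 2.1 Technical lemmas

The first lemma is standard; its part (b) follows Barles and Souganidis [BaS].

**Lemma 2.1.** *(a) Each admissible initial datum has a unique global admissible solution, and $X_t\in g(J)$. If $|V-V'|\le\delta$ on $\mathcal A$, then the solutions with the same datum satisfy $|X-X'|\le\delta t$.*

*(b) Let $X_k$ solve (2.1) for rules with the same $n,K,g$. Let $\varepsilon_k\to0$ and $X^k(z)=\varepsilon_kX_k(z/\varepsilon_k)$. If $X^k(0,\cdot)$ converges locally uniformly, then $X^k$ converges locally uniformly to the viscosity solution of $\bar X_t=g(\bar X_m)$ with the limit datum.*

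*Proof.* (a) Extend $V$ to continuous $\varphi$ with $\varphi(0)=0$ by
$$V(\varphi)=\inf_{\psi\in\mathcal A}\Big\{V(\psi)+K\max_{\Lambda\cap[0,n]}(\varphi-\psi)\Big\}.$$
This preserves (V1), so (2.1) is a Lipschitz ODE in $X(0,\cdot)+C_b(\mathbb R)$.

A bounded difference $u$ of two solutions satisfies $u_t\le K(\sup_m u-u)$, so $\sup_mu$ is nonincreasing. Comparing $X$ with its translates in $m$ shows that it stays admissible. For two rules the inequality has the extra term $\delta$.

(b) The functions $X^k$ are uniformly Lipschitz. Suppose that a smooth $\psi$ touches a subsequential limit strictly from above. At the nearby local maxima of $X^k-\psi$ we have $\psi_m\in J$, and (V1) gives $\psi_t\le g(\psi_m)+O(\varepsilon_k)$. Touching from below is symmetric. Uniqueness of Lipschitz viscosity solutions completes the proof. ∎

A *subsolution* is a function that is admissible in $m$ and $C^1$ in $t$, with $X_t\in g(J)$ and $X_t\le V[X]$. Supersolutions are defined likewise. If $u$ is a subsolution minus a supersolution, then
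$$u_t(t,m)\le K\Big(\max_{[m,m+n]}u(t,\cdot)-u(t,m)\Big).\tag{2.2}$$

**Lemma 2.2 (Deep oscillations keep their order).** *Let $C_0=n|J|+5$. Let each of $u_1,\dots,u_p$ be a subsolution minus a supersolution on $[-T,0]\times\mathbb R$, and assume*
$$u_j+u_{j+1}\le-C_0\quad\text{everywhere},\qquad 1\le j<p.$$
*If $m_1<\dots<m_p$ and $u_j(0,m_j)\ge0$, then there are $x_1<\dots<x_p$ with $u_j(-T,x_j)\ge-1$.*

*These points lie in $[m_1,\,m_p+(2Kn+1)T]$ once $T$ exceeds a number depending only on $n,K,J,g$ and an upper bound for $u_p(0,m_p)$.*

*Proof.* Let $E(t,m)=\exp\big((m-m_p)/n+2Kt\big)$ and $\tilde u_j=u_j-E$. Suppose that $\tilde u_j(t,\cdot)$ attains its maximum over $[x,x+n]$ at $x$. Then (2.2) gives $\partial_tu_j\le K(e-1)E\le E_t$ there, so
$$\partial_t\tilde u_j(t,x)\le0.\tag{2.3}$$
Define
$$\Theta(t)=\max_{m_1\le x_1\le\dots\le x_p}\ \min_j\tilde u_j(t,x_j).$$
The maximizers lie in a fixed compact set, so $\Theta$ is continuous. Also $\Theta(0)\ge-1$.

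Suppose $\Theta(t)>-2$. For a maximizing tuple we have $u_j(t,x_j)+u_{j+1}(t,x_{j+1})>-4$. The functions $u_j$ are $|J|$-Lipschitz in $m$, so $x_{j+1}-x_j>n$.

Among the maximizers, choose one for which $\sum_j\tilde u_j(t,x_j)$ is largest. Moving one point to the right by at most $n$ preserves the order. Therefore each $x_j$ maximizes $\tilde u_j(t,\cdot)$ on $[x_j,x_j+n]$. By (2.3),
$$\Theta(t-\delta)\ge\Theta(t)-o(\delta)\qquad\text{as }\delta\downarrow0.$$
It follows that $\Theta(-T)\ge\Theta(0)\ge-1$.

The bound on the location follows from
$$E(-T,x_p)\le1+u_p(-T,x_p)\le 1+u_p(0,m_p)+C(|x_p-m_p|+T).\qquad∎$$

We call $y_1<y_2$ an *upper pair* if, with $L$ its chord, $g-L>0$ on $(y_1,y_2)$ and $(g-L)'\ne0$ at both endpoints. A *lower pair* has the opposite sign. Reflection exchanges the two kinds.

**Lemma 2.3 (Barriers).** *(a) Every open subinterval of $J$ contains an upper or a lower pair whose chord, extended to a line, misses two prescribed points of the plane.*

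*(b) For an upper pair let $W=\min(P_{y_1},P_{y_2})$. There are a constant $C_1\geq0$ and a function $\Psi$ with*
$$W-C_1\le\Psi\le W$$
*which is a subsolution for every rule with the given $n,K,g$.*

*Proof.* (a) By (V3), the subinterval contains the endpoints of a chord $L_0$ and a point $y$ between them with $g(y)\ne L_0(y)$. Suppose $g(y)>L_0(y)$; the other case is symmetric.

By Sard's theorem, almost every $\theta\in(0,g(y)-L_0(y))$ is a regular value of $g-L_0$. The endpoints of the component of $\{g-L_0>\theta\}$ containing $y$ then form an upper pair, with chord $L_0+\theta$. At most two values of $\theta$ must be discarded.

(b) Let $L(y)=cy+\sigma$ be the chord. For some $\kappa>0$ we have $g-L\ge\kappa(y-y_1)(y_2-y)$ on $[y_1,y_2]$. Let $q=\psi'$ take values in $(y_1,y_2)$ and solve
$$q'=-\delta(q-y_1)(y_2-q).$$
For small $\delta$, the function $|q'|$ changes by at most a factor $2$ on intervals of length $n$. If also $Kn^2\delta\le\kappa$, then (V1) gives
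$$V[\psi]\ge g(q)-Kn^2|q'|\ge L(q).$$
Thus $\Psi=\psi(m+ct)+\sigma t$ is a subsolution. Since $q$ tends to its limits exponentially, $\Psi-W$ is bounded. It remains to adjust the additive constant. ∎

An *entire solution* is an admissible solution on $\mathbb R^2$. We normalize entire solutions by $Y(0)=0$, so that translation by $z$ means $Y\mapsto Y(z+\cdot)-Y(z)$. Convergence is locally uniform.

For a set $\mathcal H$ of entire solutions, we call $y$ a *plateau* of $\mathcal H$ if some $Y\in\mathcal H$ equals $P_y$ on $\mathbb R\times\Lambda$.

**Lemma 2.4 (Plateaus control increments).** *Let $\mathcal H$ be a nonempty compact set of entire solutions, invariant under translations in $\mathbb R\times\Lambda$. For each $\zeta\in\mathbb R\times\Lambda$ there are plateaus $y',y''$ such that*
$$P_{y'}(\zeta)\le Y(z+\zeta)-Y(z)\le P_{y''}(\zeta)\qquad\text{for all } Y\in\mathcal H,\ z\in\mathbb R\times\Lambda .$$

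*Proof.* Let $Y$ attain $M=\max_{\mathcal H}Y(\zeta)$, and put $u(z)=Y(z+\zeta)-Y(z)$. Then $u(0)=M$. On $\mathbb R\times\Lambda$ we have $u\le M$ and $u_t\le K(M-u)$. Hence $u(t,0)=M$ for all $t\le0$.

At these points $u_t=0$, so (V2) gives $u(t,a)=M$ for $a\in\Lambda\cap[0,d]$. By iteration, this holds for all $t\le0$ and all nonnegative $a\in\Lambda$. Translating by $(-j,jd)$ and letting $j\to\infty$ along a subsequence, we obtain an element of $\mathcal H$ whose $\zeta$-increment equals $M$ throughout $\mathbb R\times\Lambda$.

The elements with this property again form a nonempty compact invariant set. Repeat the argument inside it, successively for a dense sequence of vectors in $\mathbb R\times\Lambda$. An element of the intersection of these nested sets is linear on $\mathbb R\times\Lambda$. By (2.1) it equals some $P_{y''}$ there, and $P_{y''}(\zeta)=M$. The lower bound follows by using $-\zeta$. ∎

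### 2.2 The profile equation

Let $\alpha<\beta$ in $J$ have chord $L(y)=cy+\sigma$. Assume that $G=g-L\ge0$ on $[\alpha,\beta]$, and let $Z$ be its zero set there. The function $\varphi(m+ct)+\sigma t$ solves (2.1) exactly when
$$c\varphi'+\sigma=V[\varphi].\tag{2.4}$$

**Lemma 2.5.** *Let $\varphi$ solve (2.4) on $\mathbb R$, with $\alpha\le\varphi'\le\beta$. Then either $\varphi'$ is a constant in $Z$, or it is nonincreasing and joins the endpoints of a component of $[\alpha,\beta]\setminus Z$. For each component there is at most one such $\varphi'$, up to translation.*

*Proof.* Put $q=\varphi'$. It is Lipschitz by (V1).

**Step 1.** For $y\in[\alpha,\beta]$ we claim that
$$q\ge y\ \text{ on }[s,s+n]\quad\Longrightarrow\quad q\ge y\ \text{ on }(-\infty,s].\tag{2.5}$$
Indeed, $G(y)\ge0$ and (V1) give, for $s'\le s$,
$$c\,(y-q(s'))\le g(y)-V[\varphi](s')\le K\int_{s'}^s(y-q)_+ ,$$
and Gronwall's lemma applies. If $y\in Z$, then (2.5) also holds with both inequalities reversed.

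**Step 2.** By (2.5), the function $\underline q(s)=\min_{[s,s+n]}q$ is nonincreasing.

Suppose first that $\underline q\equiv y$. At a point $s$ with $q(s)=y$,
$$L(y)=V[\varphi](s)\ge g(y)\ge L(y).$$
Thus $y\in Z$, and (V2) gives $\varphi(s+d)-\varphi(s)=yd$. Hence $q=y$ on $[s,s+d]$, and by iteration on $[s,\infty)$. Every interval of length $n$ contains such a point $s$, so $q\equiv y$.

In general, apply this observation to limits of translates of $q$ toward $\pm\infty$. It shows that $q(\pm\infty)=y_\pm$ exist and belong to $Z$. If $q$ is not constant, then $y_+<y_-$. By Step 1, $q\le y$ for every $y\in Z$ with $y>y_+$. Therefore $(y_+,y_-)$ contains no point of $Z$.

**Step 3.** Let $\varphi_1,\varphi_2$ be solutions with $q_1(+\infty)=q_2(+\infty)$. We claim that $u=\varphi_1-\varphi_2$ is monotone. Otherwise, possibly after exchanging the two solutions, there are $s_1<s_2<s_3$ with
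$$u(s_2)>\max\{u(s_1),u(s_3)\}.$$
For $S>s_3$, let $s_*$ be the rightmost maximizer of $u$ on $[s_1,S]$. If $s_*\le S-n$, then $u'(s_*)=0$, so (2.4) and (V2) give $u(s_*+d)=u(s_*)$. This contradicts the choice of $s_*$. Thus $s_*>S-n$.

The same holds for the rightmost minimizer on $[s_2,S]$. Hence the oscillation of $u$ on $[S-n,S]$ is at least $u(s_2)-u(s_3)$. This is impossible for large $S$, because $u'(+\infty)=0$.

**Step 4.** Let $q_1,q_2$ belong to the same component. By Step 3, the closed sets
$$\{a:q_1(\cdot+a)\ge q_2\}\quad\text{and}\quad\{a:q_1(\cdot+a)\le q_2\}$$
cover $\mathbb R$. Neither is all of $\mathbb R$, as one sees by taking $|a|$ large. So they intersect, which proves uniqueness.

Finally, for $a>0$ the function $q(\cdot+a)-q$ has one sign. Since $y_+<y_-$, it is nonpositive. ∎

## 3 Local limits of solutions

Let $V_k$ be rules with the same $n,K,g$ and with label sets $\Lambda_{\ell_k}$. Assume that $\ell_k\to\ell$, and that $V_k$ converges uniformly to a rule $V$ with label set $\Lambda=\Lambda_\ell$. Let $X_k$ be admissible solutions for $V_k$ on $t\ge-T_k$, with $X_k(0)=0$.

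We say that $X_k$ is *asymptotic to $\bar X$ at scale $R_k$* if
$$R_k\to\infty,\qquad \frac{T_k}{R_k}\to\infty,\qquad \frac{X_k(R_k\,\cdot)}{R_k}\to\bar X\quad\text{locally uniformly on }\mathbb R^2.\tag{3.1}$$
A *local limit* is a subsequential limit of $X_k(z_k+\cdot)-X_k(z_k)$ with $z_k=o(R_k)$. By (2.1), the time derivatives then also converge locally uniformly. A diagonal argument shows that the local limits form a nonempty, compact, translation invariant set $\mathcal H$ of entire solutions for $V$.

**Theorem 3.1.** *Assume (3.1).*

*(i) If $\bar X=P_y$, then every local limit equals $P_y$ on $\mathbb R\times\Lambda$.*

*(ii) If $\bar X$ is a wedge, then it satisfies Oleinik's condition. On $\mathbb R\times\Lambda$, every local limit is either a uniform flow $P_y$ with $y\in Z$, or a front belonging to a component of the shock.*

*Proof.* Let $\alpha\le\beta$ be the slopes of $\bar X$, so that $\alpha=\beta$ in case (i). When considering a plateau $y_*$ of $\mathcal H$, we may translate by $o(R_k)$ and pass to a subsequence so that
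$$X_k(0,a)\to y_*a\qquad\text{for all } a\in\Lambda .\tag{3.2}$$
This does not affect (3.1).

**Step 1. All plateaus lie in $[\alpha,\beta]$.** Suppose that $y_*\notin[\alpha,\beta]$ is a plateau. By Lemma 2.3(a), there is a pair $y_1<y_2$ strictly between $[\alpha,\beta]$ and $y_*$ whose chord misses $(\alpha,g(\alpha))$ and $(\beta,g(\beta))$. After a reflection, it is an upper pair. Let $W,\Psi,C_1$ be as in Lemma 2.3(b).

Put $\iota=1$ if $y_*>\beta$, and $\iota=-1$ if $y_*<\alpha$. Then $\iota(\bar X-W)(-1,\cdot)$ is strictly decreasing and has a unique zero $\bar x$.

Fix $j\in\{1,2\}$ and set
$$u^-=\Psi-X_k+C_1,\qquad u^+=X_k-P_{y_j}-C_0-C_1 .$$
Then $u^-+u^+\le-C_0$ and $u^-(0,0)\ge0$. By (3.2), there is a fixed positive $N\in\Lambda$ such that $u^+(0,\iota N)\ge0$ for large $k$.

Apply Lemma 2.2 with $T=R_k$, divide by $R_k$, and pass to a subsequential limit. We obtain points $x^\pm$ with $\iota(x^+-x^-)\ge0$ such that, at time $-1$,
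$$\bar X\le W\ \text{ at }x^-,\qquad \bar X\ge P_{y_j}\ge W\ \text{ at }x^+ .$$
Strict monotonicity forces $x^-=x^+=\bar x$. Therefore $\bar X=P_{y_j}$ at $(-1,\bar x)$.

This holds for both values of $j$. Hence $y\bar x-g(y)$ takes the same value at $y_1$, at $y_2$, and at one of $\alpha,\beta$. The three corresponding points of the graph of $g$ are collinear, contrary to the choice of the pair.

Part (i) now follows from Lemma 2.4. It has the following consequence when $\bar X$ is a wedge.

> **(P)** Suppose that $z_k/R_k\to\bar z$ and that $\bar X=P_y$ near $\bar z$. Then every limit of $X_k(z_k+\cdot)-X_k(z_k)$ equals $P_y$ on $\mathbb R\times\Lambda$.

Indeed, these translates are asymptotic to $P_y$ at scale $r_kR_k$ if $r_k\to0$ slowly enough.

**Step 2. Oleinik's condition.** By reflection, assume from now on that $\bar X=\min(P_\alpha,P_\beta)$ with $\alpha<\beta$. Let $L(y)=cy+\sigma$ be the chord, and let $G=g-L$.

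For $y\in[\alpha,\beta]$, apply Lemma 2.2 to the single function $X_k-P_y$, with $m_1=0$ and $T=R_k$. In the limit,
$$0\le\max_m(\bar X-P_y)(-1,m)=(\bar X-P_y)(-1,c)=G(y).$$

**Step 3. All plateaus lie in $Z$.** Suppose that $y_*\in(\alpha,\beta)$ is a plateau with $G(y_*)>0$. Choose a regular value $\theta\in(0,G(y_*))$ of $G$. The component of $\{G>\theta\}$ containing $y_*$ gives an upper pair with
$$\alpha<y_1<y_*<y_2<\beta .$$
Let $W,\Psi,C_1$ belong to this pair, and put $C_2=C_0+C_1+d|J|$. Consider
$$u_1=X_k-P_{y_2}-C_2,\qquad u_2=\Psi-X_k+C_1,\qquad u_3=X_k-P_{y_1}-C_2 .$$
Consecutive sums are at most $-C_0$. By (3.2), for a large fixed $N\in\Lambda$ and large $k$, these functions are nonnegative at $(0,-N)$, $(0,0)$ and $(0,N)$, respectively.

Write $D_k=(X_k-W)(-R_k,\cdot)$. Lemma 2.2 gives points $x_1<x_2<x_3$ of size $O(R_k)$ with
$$D_k(x_1)\ge C_2-1,\qquad D_k(x_2)\le C_1+1,\qquad D_k(x_3)\ge C_2-1 .\tag{3.3}$$
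Along a subsequence $x_2/R_k\to\bar x$, and $(\bar X-W)(-1,\bar x)\le0$. Since $(\bar X-W)(-1,c)=\theta>0$, we have $\bar x\ne c$. In other words, the valley has left the shock.

Suppose $\bar x<c$. Then the intervals $[x_1,x_2]/R_k$ eventually stay in a compact subset of $(-\infty,c)$, where $\bar X(-1,\cdot)$ has slope $\beta>y_2$. By (P), for large $k$,
$$X_k(-R_k,m+d)-X_k(-R_k,m)\ge y_2d\qquad\text{for all }m\in[x_1,x_2].$$
The slopes of $W$ are at most $y_2$. Thus $D_k(x_2)\ge D_k(x_1)-d|J|$, which contradicts (3.3).

If $\bar x>c$, the same reasoning with $\alpha<y_1$ gives $D_k(x_3)\le D_k(x_2)+d|J|$. This also contradicts (3.3).

**Step 4. Conclusion.** For $a\in\Lambda$ and $y\in Z$ we have $P_y(-a/c,a)=-\sigma a/c$, independently of $y$. By Lemma 2.4, every $Y\in\mathcal H$ therefore satisfies
$$Y(t-a/c,\,m+a)=Y(t,m)-\sigma a/c\qquad\text{on }\mathbb R\times\Lambda .$$
Hence $Y=\varphi(m+ct)+\sigma t$ there, with $\varphi(s)=Y(s/c,0)-\sigma s/c$.

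Applied to time increments, Lemma 2.4 gives $g(\alpha)\le Y_t\le g(\beta)$. This means $\alpha\le\varphi'\le\beta$. Since $V$ depends only on values on $\Lambda$, the function $\varphi$ solves (2.4). Lemma 2.5 completes the proof. ∎

We next show that each front occurs exactly once. For a speed profile $U$, let $\Pi_U$ be the nearest-point projection of $\mathbb R$ onto the closure of the range of $U$.

**Theorem 3.2.** *Assume (3.1), with $\bar X$ a wedge. Each component of the shock has a front for $V$. Its speed profile $U$ is unique up to translation, and*
$$\inf_{s\in\mathbb R}\ \sup_{m\in\Lambda_{\ell_k},\ |m|\le2R_k}\big|\Pi_U\,\partial_tX_k(0,m)-U(m-s)\big|\to0 .$$

*Proof.* We keep the notation of Step 2 above. Let $(y_+,y_-)$ be a component of $[\alpha,\beta]\setminus Z$, and put
$$q_k(m)=\big(\partial_tX_k(0,m)-\sigma\big)/c .$$
We consider $q_k$ on the labels in $[-2R_k,2R_k]$. By Theorem 3.1 and (P), every limit of translates of $q_k$ is nonincreasing on $\Lambda$ and has limits in $Z$. Also, $q_k$ tends to $\beta$ at the left end and to $\alpha$ at the right end.

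**Step 1.** Fix $y_+<y'<y''<y_-$. We claim that, for large $k$, there are no labels $m'<m''$ with $q_k(m')\le y'$ and $q_k(m'')\ge y''$.

Otherwise we can choose them so that $y'<q_k<y''$ at all labels in between. Take a limit centered at $m'$. If $m''-m'$ stays bounded, this limit is not nonincreasing. If $m''-m'\to\infty$, its value at $+\infty$ lies in $[y',y'']$, which is disjoint from $Z$. Both cases are impossible.

Thus the truncation of $q_k$ to $[y_+,y_-]$ is nonincreasing up to a uniform error $o(1)$.

**Step 2.** Let $m_k$ be the first label at which $q_k\le\bar y=(y_++y_-)/2$. By (P), $m_k=o(R_k)$.

A limit of $q_k(m_k+\cdot)$ is at most $\bar y$ at $0$ and at least $\bar y$ at negative labels. By Theorem 3.1, it must come from a front of the given component. This proves existence, and Lemma 2.5 gives uniqueness.

Choose a bounded interval at whose ends the front is close to its limits. On this interval the convergence is uniform. Outside it, Step 1 keeps the truncation of $q_k$ close to the same limits. The argument applies to every subsequence, which proves the theorem. ∎

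## 4 Micro-macro limit and shock layers

We return to the traffic models, under (A1) and (A2). For fixed $h$, Lemma 2.1(a) already compares the solutions $X^{(\ell)}$ of (1.2) and $X^{(0)}$ of (1.1) that have the same datum:
$$|X^{(\ell)}-X^{(0)}|\le C\ell t,\qquad |X^{(\ell)}_t-X^{(0)}_t|\le C\ell(1+t),\tag{4.1}$$
with $C$ depending on $h$. We now let both lengths tend to zero.

**Theorem 4.1 (Micro-macro limit).** *Let $h_k\to0$ and $\ell_k/h_k\to\lambda\in[0,1]$. Let $X^k$ be solutions with these parameters, whose admissible initial data converge locally uniformly. Then $X^k$ converges locally uniformly to the viscosity solution $\bar X$ of (1.3). Let $z_0=(t_0,m_0)$ with $t_0>0$.*

*(i) If $\bar X$ is differentiable at $z_0$, then $X^k_t(z_k)\to\bar X_t(z_0)$ for every sequence $z_k\to z_0$.*

*(ii) If $z_0$ is a shock point with states $y_L,y_R$, then all limit values of $X^k_t(z_k)$, for $z_k\to z_0$, lie between $g(y_L)$ and $g(y_R)$. Each component of the shock has a front for $V_\lambda$, and its speed profile $U$ satisfies*
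$$\lim_{r\to0}\ \limsup_{k\to\infty}\ \inf_{s\in\mathbb R}\ \sup_{m\in\Lambda_{\ell_k},\ |m-m_0|\le r}\Big|\Pi_U X^k_t(t_0,m)-U\Big(\frac{m-s}{h_k}\Big)\Big|=0 .\tag{4.2}$$
*For an elementary shock, $\Pi_U$ can be omitted.*

*Proof.* The convergence of $X^k$ is Lemma 2.1(b).

Let $z_k\to z_0$. Suppose that $r_j^{-1}[\bar X(z_0+r_j\,\cdot)-\bar X(z_0)]$ tends to a uniform flow or a wedge $X^\infty$ along some sequence $r_j\to0$. Choose $k=k_j$ so large that each of
$$h_k,\qquad |z_k-z_0|,\qquad \sup_{|z-z_0|\le t_0}|X^k-\bar X|$$
is at most $r_j/j$. Then
$$X_j(z)=h_k^{-1}\big[X^k(z_k+h_kz)-X^k(z_k)\big]\tag{4.3}$$
solves (2.1) for the rule $V_{\ell_k/h_k}$. It is asymptotic to $X^\infty$ at scale $R_j=r_j/h_k$.

This construction can be made inside any subsequence. Hence Theorem 3.1 gives (i) and the first assertion of (ii), and Theorem 3.2 provides the fronts.

If (4.2) failed, we could choose $r_j$ and $k_j$ as above so that the infimum in (4.2) stays above a positive constant. Take for $z_k$ the point at time $t_0$ whose label is nearest to $m_0$. This contradicts Theorem 3.2. The last statement follows from the first assertion of (ii). ∎

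Every elementary shock has a front for every $V_\lambda$. To see this, apply the theorem with its wedge as initial datum.

Part (i) covers all continuity points of the entropy solution. If that solution has locally bounded variation, (i) and (ii) together cover all points outside a set of zero one-dimensional Hausdorff measure.

## 5 Stability of the traveling waves

In this section $h=1$, $0\le\ell\le1$ and $\Lambda=\Lambda_\ell$. Let $X$ be the solution with an admissible datum $X_0$.

### 5.1 Data with mean values

Assume that
$$\lim_{m\to-\infty}\frac{X_0(m)}m=y_L,\qquad\lim_{m\to+\infty}\frac{X_0(m)}m=y_R .\tag{5.1}$$
Equivalently, the average $x^{-1}\int_0^x\rho(0,s)\,ds$ tends to $1/y_L$ as $x\to-\infty$ and to $1/y_R$ as $x\to+\infty$.

By Hopf's formula [BE], the Riemann solution of (1.3) with these states is
$$\bar X=\min_{y\in[y_R,y_L]}P_y\quad\text{if } y_L\ge y_R,\qquad\quad \bar X=\max_{y\in[y_L,y_R]}P_y\quad\text{if } y_L\le y_R .$$

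**Theorem 5.1 (Decomposition into waves).** *Assume (5.1), and let $\xi\in\mathbb R$.*

*(i) If $\bar X$ is differentiable at $(1,\xi)$, then $X_t(t,m)\to\bar X_t(1,\xi)$ as $t\to\infty$ and $m/t\to\xi$.*

*(ii) Otherwise $(1,\xi)$ is a shock point, and the speed profile $U$ of each of its components satisfies*
$$\lim_{r\to0}\ \limsup_{t\to\infty}\ \inf_{s\in\mathbb R}\ \sup_{m\in\Lambda,\ |m-\xi t|\le rt}\big|\Pi_UX_t(t,m)-U(m-s)\big|=0 .$$

*Proof.* The blow-up of $\bar X$ at $(1,\xi)$ is the minimum, or the maximum, of those $P_y$ that are optimal at this point. The corresponding points $(y,g(y))$ are collinear. So the blow-up is a uniform flow or a wedge.

For any $t_k\to\infty$, apply Theorem 4.1 to $X^k=X(t_k\,\cdot)/t_k$. Its initial data converge to the Riemann datum by (5.1). ∎

**Theorem 5.2 (Basin of attraction).** *Let $U$ be the speed profile of an elementary shock $(y_L,y_R)$. The following are equivalent.*

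*(a) The datum satisfies (5.1).*

*(b) There is a shift $s(t)=O(t)$ such that, for every $A>0$,*
$$\lim_{t\to\infty}\ \sup_{m\in\Lambda,\ |m|\le At}\big|X_t(t,m)-U(m-s(t))\big|=0 .$$

*In this case $s(t)/t\to-c$.*

*Proof.* Assume (a). The Riemann solution is the wedge with edge $m=-ct$. Given $\delta>0$, Theorem 4.1(ii) provides an arbitrarily small $r>0$ such that, for large $t$, the speed is within $\delta$ of a translate of $U$ on $|m+ct|\le rt$.

On the rest of $|m|\le At$, and near both ends of this window, the speed converges uniformly to $g(y_L)$ or $g(y_R)$ by Theorem 5.1(i). Since $U$ is monotone, its translate is within $2\delta$ of these values outside the window. A diagonal choice of $\delta$, $r$ and $A$ gives (b), with $s(t)/t\to-c$.

Assume (b), with $|s(t)|\le Ct$. Let $\tilde X$ be any subsequential limit of $X(T\,\cdot)/T$ as $T\to\infty$. It is Lipschitz and solves (1.3) almost everywhere.

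For $m>Ct$ we have $\tilde X_t=g(y_R)$. Since $g$ is strictly increasing, $\tilde X_m=y_R$ there. Likewise $\tilde X_m=y_L$ for $m<-Ct$. By continuity, $\tilde X(0,\cdot)$ is the Riemann datum. This holds for every subsequential limit, which proves (5.1). ∎

**Corollary 5.3 (Micro-macro limit, uniformly in time).** *Let $X_0$ satisfy (5.1) with an elementary shock. For every $A>0$,*
$$\lim_{\ell\to0}\ \sup_{t\ge0}\ \inf_{s\in\mathbb R}\ \sup_{m\in\ell\mathbb Z,\ |m|\le At}\big|X^{(\ell)}_t(t,m)-X^{(0)}_t(t,m+s)\big|=0 .$$

*Proof.* Suppose the claim fails along $\ell_k\to0$ and times $t_k$. By (4.1), $t_k\to\infty$.

Theorem 4.1 allows the car length to vary. Thus the first part of the preceding proof applies to both $X^{(\ell_k)}$ and $X^{(0)}$, with $\lambda=0$. On $|m|\le(A+1)t_k$, both speeds are uniformly close to translates of the same profile, with shifts $-ct_k+o(t_k)$. This is a contradiction. ∎

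### 5.2 Arbitrary data

We now drop (5.1). Fix $N,\delta,A>0$. Call $(t,m)$ *regular* if there is a function $U$, either a constant or a translate of the speed profile of a front, such that
$$\max_{a\in\Lambda,\ |a|\le N}|X_t(t,m+a)-U(a)|<\delta .$$
Let $B$ be the set of times $t$ at which $(t,m)$ fails to be regular for some $m\in\Lambda$ with $|m|\le At$. Regularity is an open condition, so $B$ is closed.

**Theorem 5.4.** *Assume in addition that $v\in C^3$ and $f''\ne0$ almost everywhere. For every admissible datum and all $N,\delta,A>0$,*
$$\lim_{T\to\infty}\frac{|B\cap[0,T]|}{T}=0 .$$

*Proof.* We use the structure theorem of De Lellis, Otto and Westdickenberg [DOW]. It concerns bounded entropy solutions of $y_t-g(y)_m=0$, where $g\in C^{2,1}$ and all level sets of $g'$ are null. It provides a rectifiable set outside which $y$ has vanishing mean oscillation at every point, and on which $y$ has strong one-sided traces at almost every point with respect to one-dimensional Hausdorff measure.

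Since $g''(y)=\rho^3f''(\rho)$, the theorem applies to $y=\bar X_m$ for every admissible viscosity solution $\bar X$. Consequently, for almost every $t$ and every $m$, the function $\bar X$ has a blow-up at $(t,m)$ that is a uniform flow or a wedge.

Suppose that the conclusion fails. Then there are $\eta>0$ and $T_k\to\infty$ with
$$|B\cap[T_k/2,T_k]|\ge\eta T_k .$$
We may assume that $X^k=X(T_k\,\cdot)/T_k$ converges to a viscosity solution $\bar X$.

The set of $t_0\in[1/2,1]$ such that $t_0T_k\in B$ for infinitely many $k$ has measure at least $\eta$. Choose such a $t_0$ outside the exceptional null set of $\bar X$. Along a subsequence, there are irregular points $(t_0T_k,m_k)$ for which $m_k/T_k$ converges.

Apply the construction (4.3) with $z_k=(t_0,m_k/T_k)$. By Theorem 3.1, a subsequence of these points is regular, a contradiction. ∎

## 6 Further discussions

### 6.1 Convergence of densities

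We stated the results in terms of speeds. If the limiting car length in Section 3 is positive, convergence of positions also gives convergence of the individual densities $\rho_i$.

The same is true for zero limiting car length when $w$ is Lipschitz on $[0,\infty)$. Take $h=1$ and put
$$\rho^*(x)=\int w(s)\rho(x+s)\,ds,\qquad \tilde\rho(x)=-\int w'(s)\rho(x+s)\,ds\ \ge\ w(0)\rho_{\min}.$$
Since $\rho^*_x=\tilde\rho-w(0)\rho$, the spacing of each car satisfies
$$\dot y=w(0)\,\big\langle|v'(\rho^*)|\big\rangle-\big\langle|v'(\rho^*)|\,\tilde\rho\big\rangle\,y .$$
The brackets denote the average over the gap ahead of the car, or the point value if $\ell=0$. Both coefficients converge locally uniformly when the positions do. The damping coefficient is bounded below, so the initial value is forgotten exponentially fast. Hence the spacing converges in $L^\infty_{\rm loc}$ to that of the local limit.

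### 6.2 The role of the hypotheses

The nonlinearity in (A2) is necessary. If $g(y)=cy+\sigma$ on an interval, then $\varphi(m+ct)+\sigma t$ solves (1.3) whenever $\varphi'$ takes values in that interval. Take $\varphi'$ periodic and nonconstant, and let its period tend to zero sufficiently slowly relative to $h_k$. Then $X^k$ tends to a uniform flow while the speeds keep oscillating. Thus Theorem 4.1(i) fails.

Some strict decrease of $w$ is needed as well. For the constant kernel, every $h$-periodic density travels rigidly under (1.1), as observed in [HD]. Theorem 3.1(i) is then false.

## 7 Another model: vanishing viscosity

Let $g\in C^2$ not be affine on any interval, and consider
$$X_t=g(X_m)+X_{mm}.\tag{7.1}$$
Then $y=X_m$ solves a viscous scalar conservation law. After a Galilean change of variables, $g'>0$ on $J$.

The theorems of Sections 3–5 hold for (7.1), with $\Lambda=\mathbb R$ and with the viscosity in the role of $h$. In Theorem 5.4 the extra hypothesis reads $g\in C^3$ and $g''\ne0$ a.e. The following changes are needed in the proofs.

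1. Lemma 2.1(b) is the classical vanishing viscosity limit. By interior parabolic estimates, $X_t$ is bounded after unit time, and local limits converge together with $X_t$ and $X_m$.
2. Inequality (2.2) becomes $u_t\le K|u_m|+u_{mm}$, with $K=\max_J|g'|$. In Lemma 2.2, maximize over all ordered tuples and use
$$E=\tfrac12e^{(K+1)t}\big(e^{m-m_p}+e^{m_1-m}\big).$$
Each $x_j$ is an interior local maximum of $u_j-E$, so (2.3) holds. Again $x_j=O(T)$.
3. In Lemma 2.3(b), take $\delta\le\kappa$.
4. In Lemma 2.4, use the parabolic strong maximum principle in place of (V2).
5. The profile equation is $q'=-G(q)$, for which Lemma 2.5 is immediate.

The remaining arguments use the equation only through these statements.

## 8 Concluding remarks

For monotone car-following models, the macroscopic solution determines the microscopic state at its continuity points and shock points, up to the positions of the fronts. In particular, the profiles of Ridder and Shen describe the shocks of general solutions.

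Our arguments give no rate of convergence, and they do not identify the entire solutions that appear where shocks collide. They also require the density to stay away from vacuum. The second model of [RS], which averages the velocity, does not satisfy (V1) in general and is not covered.
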